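# The ring-exchange transition in a chain of three-level ions: proof and critical coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three-level ions can emulate a bosonic ladder with ring exchange. Numerical studies of this system indicate a transition from a fully polarized state to a d-wave Bose liquid (DBL). We prove that full polarization ends at a coupling $K_c$ that stays positive and finite in the thermodynamic limit. This holds at every fractional rung filling, and for untruncated couplings decaying as $r^{-\alpha}$ with any $\alpha>3/2$. For weak next-nearest-neighbor hopping $t_2$, we determine the limit of $K_c/t_2$ exactly; at quarter filling it is $16/(\pi^2-4)$. In this limit the transition is of first order and leads to an easy-plane XXZ chain carried by a Fermi sea. At high filling we also prove that the peak of the coarse-grained momentum distribution splits.

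## 1 Introduction

Unfrustrated hopping favors a bosonic wave function without nodes. Ring exchange favors sign changes, and on a two-leg ladder this competition can produce the DBL [1,2]. Biswas, Rico and Grass proposed to realize such a ladder with three-level ions [3]. Keeping couplings up to second neighbors, they located a transition from a polarized state to the DBL at $K_c\approx0.44$, using exact diagonalization and DMRG. For untruncated power laws they studied 16 ions and saw the transition for $\alpha\geq2$. A later DMRG study added density interactions [4].

The ladder is a bosonic $t$-$J$ model [5], and its polarized state is a kinetic ferromagnet. The classic theorems on such ferromagnets concern a single hole [6,7] or spin-independent forces [8]. They do not cover a finite density of holes together with an exchange that opposes polarization. A complementary approach squeezes out the holes [9] and treats longer-range hopping to first order [10,11]. Since the charge gap closes with system size, ordinary perturbation theory does not control this expansion in the thermodynamic limit.

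Here we establish the transition of Ref. [3] analytically. The first theorem gives a polarized phase and a finite critical coupling without assuming that long-range hopping is weak. The second justifies the squeezed-space expansion with an error proportional to the number of domain walls, which is accurate enough to determine $K_c$. We are not aware of an earlier proof of either statement. No numerical simulation is used.

## 2 Model

We consider $N$ bosons on $L$ rungs, with at most one boson per rung. The density per rung is $\rho=N/L=2n_f$, where $n_f$ is the filling of Ref. [3]. The chain may be open or periodic. The Hamiltonian is

$$
H=H_t+K\sum_{i<j}\kappa_{|i-j|}X_{ij},\qquad
H_t=-\sum_{i<j,\sigma}t_{|i-j|}\,(a^\dagger_{j\sigma}a_{i\sigma}+{\rm h.c.}),\tag{1}
$$

with ring exchange $X_{ij}=a^\dagger_{i\downarrow}a^\dagger_{j\uparrow}a_{j\downarrow}a_{i\uparrow}+{\rm h.c.}$ We assume

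$$
t_1=\kappa_1=1,\qquad t_2>0,\qquad t_r,\kappa_r\ge0,\qquad \sum_r\sqrt r\,(t_r+\kappa_r)<\infty .\tag{2}
$$

We regard the leg index as a spin 1/2. Let $D_{ij}$ project onto configurations with rungs $i,j$ occupied on opposite legs. Then $Q_{ij}=(D_{ij}-X_{ij})/2$ is the singlet projector.

A *wall* is the interval between two successive particles on opposite legs, and $W$ counts the walls. Full polarization means $W=0$. The lowest fully polarized energy $E_0=E_0(N)$ is that of ordinary hard-core bosons and does not depend on $K$. We define

$$
K_c=\max\{K\ge0:\ H\ge E_0\}.\tag{3}
$$

Since $H_t\geq E_0$ and $H$ is affine in $K$, the polarized states are ground states throughout $0\le K\le K_c$. For $K>K_c$, every ground state populates both legs.

## 3 Implementation

The Raman scheme of Ref. [3] produces Eq. (1) with approximately algebraic couplings, and no additional term is needed here. Condition (2) admits every exponent $\alpha>3/2$. It also allows different exponents for hopping and exchange, which are mediated by different phonon branches. This is useful because fast decay of the hopping was identified in Ref. [3] as an experimental difficulty.

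The wall number is read from a single state-resolved image. One deletes the ions in $|0\rangle$ and counts the changes between $|+\rangle$ and $|-\rangle$.

## 4 Results

The first result covers the full long-range model and is proved in Appendix A.

**Theorem 1.** *Fix couplings obeying (2) and $\rho_0>0$. There are constants $K_-,K_+,c>0$ such that, for all sufficiently large $L$ and all $\rho_0\le\rho\le1-\rho_0$,*

$$
K_-\le K_c\le K_+,\qquad H-E_0\ \ge\ c\,K(K_c-K)\,W\quad\text{for }0\le K\le K_c .\tag{4}
$$

For $0<K<K_c$, the two polarized states are therefore the only ground states. All other polarization sectors lie higher by at least $cK(K_c-K)$.

Equation (4) also establishes the domain-wall regime seen in Ref. [3]. On an open chain with $\sum_r rt_r<\infty$, the lowest state of any polarization sector has $\langle W\rangle\le C/[K(K_c-K)]$, with $C$ independent of $L$.

To locate the transition, we take the truncated model of Ref. [3] on a ring. Thus $t_2=\kappa_2=\epsilon$, there are no longer couplings, and we write $K=g\epsilon$. We consider any sequence of systems with

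$$
\epsilon\to0,\qquad \epsilon L\to\infty,\qquad N/L\to\rho\in(0,1).\tag{5}
$$

This includes taking the thermodynamic limit first.

Number the particles along the chain, and let $\mathbf s_k$ be the spin of particle $k$. Let $G_c\geq0$ be the hopping Hamiltonian acting on positions only, minus $E_0$. With $k_F=\pi\rho$, define

$$
g_c=\frac{4\sin k_F\,(\sin k_F-k_F\cos k_F)}{k_F^2-\sin^2k_F},\qquad
\bar A=\frac{k_F^2-\sin^2k_F}{\pi k_F},\tag{6}
$$

$$
H_s=\bar A\sum_k\Big[(2g-g_c)(s^x_ks^x_{k+1}+s^y_ks^y_{k+1})-g_c\big(s^z_ks^z_{k+1}-\tfrac14\big)\Big].\tag{7}
$$

**Theorem 2.** *Along any sequence (5), the following hold.*

*(a) For fixed $g,\delta>0$, eventually*

$$
\pm(H-E_0-G_c-\epsilon H_s)\le\delta\,(G_c+\epsilon W).\tag{8}
$$

*(b) The critical coupling obeys $K_c/t_2\to g_c$.*

*(c) For fixed $g>g_c$, every ground state has $\langle G_c\rangle=o(\epsilon N)$ and attains the ground-state energy of $H_s$ up to $o(N)$. Moreover,*

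$$
\liminf\frac{\langle W\rangle}N\ge\frac12,\qquad \limsup\frac1N\sum_i\langle X_{i,i+1}\rangle\le-\frac{\bar A}2 .\tag{9}
$$

The proof is in Appendix B. Both quantities in Eq. (9) vanish exactly for $0<K<K_c$, so the transition is of first order in this limit.

At $g=g_c$ and even $N$, rotating every second spin turns $H_s$ into the isotropic ferromagnet. All polarization sectors of $H_s$ are then degenerate, which accounts for the nearly simultaneous level crossings in Ref. [3].

The ratio $g_c$ tends to $4$ at low density and behaves as $4(1-\rho)$ near full rung occupation. At $n_f=1/4$ it equals $16/(\pi^2-4)\approx2.73$. Extrapolating to $t_2=0.2$ gives $K_c\approx0.55$. If the second-neighbor exchange is also retained, the first-order single-magnon estimate becomes (Appendix C)

$$
K_c\approx\frac{16\,t_2}{\pi^2-4+8\kappa_2}\approx0.43 ,\tag{10}
$$

close to the reported $0.44$. These values at finite $t_2$ are estimates and are not part of the theorem.

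We next turn to the momentum distribution. Put $\gamma_r=L^{-1}{\rm Re}\sum_{i,\sigma}\langle a^\dagger_{i+r,\sigma}a_{i\sigma}\rangle$. The symmetrized momentum distribution of four consecutive rungs, averaged over their position, is

$$
n_4(q)=\rho+2\sum_{r=1}^3(1-r/4)\,\gamma_r\cos qr .
$$

In the polarized phase $\gamma_r>0$, so the maximum is at $q=0$.

**Corollary.** *There is $\rho_1<1$ such that, for $\rho_1<\rho<1$ and fixed $g\ge2g_c$, every ground state sufficiently far along (5) has a strict local minimum of $n_4$ at $q=0$.*

Appendix C proves this splitting. It also applies standard bosonization to Eq. (7), a step that we do not claim to be rigorous. For $g>g_c$, this gives the one-particle and diagonal pair correlations

$$
\gamma_r\sim\frac{\cos(\pi n_fr)}{r^{\eta}},\qquad P_2(r)\sim\pm\frac{\cos(2\pi n_fr+\varphi)}{r^{5/2}},\tag{11}
$$

$$
\eta=\frac58+\frac{\mathcal K}2+\frac1{8\mathcal K},\qquad \mathcal K=\frac{\pi}{2\arccos[g_c/(2g-g_c)]}.
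$$

The two signs refer to parallel and perpendicular diagonals. The wave vectors and the relative sign are those of the DBL [2,3].

## 5 Discussion and Outlook

The polarized phase of the ion chain and its destruction by ring exchange persist in the thermodynamic limit. They occur at all fractional rung fillings and include the range $3/2<\alpha<2$. For weak second-neighbor hopping, the phase boundary is given by Eq. (6).

Equation (11) predicts a cusp in the momentum distribution only when $\eta<2$, that is, for $K\gtrsim1.10\,K_c$. The offset between level crossing and peak splitting, attributed to finite size in Ref. [3], may therefore be partly intrinsic.

Three questions remain open. Our constant $K_-$ is not numerically useful. For $1<\alpha\le3/2$ we prove only the upper bound on $K_c$. Finally, the state above $K_c$ is identified only in the limit (5), and a proof of the DBL power laws at fixed $t_2$ is still missing.

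## References

[1] O. I. Motrunich and M. P. A. Fisher, Phys. Rev. B 75, 235116 (2007).

[2] D. N. Sheng, O. I. Motrunich, S. Trebst, E. Gull and M. P. A. Fisher, arXiv:0805.0255.

[3] S. Biswas, E. Rico and T. Grass, arXiv:2410.06655.

[4] S. Biswas, E. Rico and T. Grass, arXiv:2504.00705.

[5] L. Homeier et al., arXiv:2305.02322; T. J. Harris et al., arXiv:2410.00904.

[6] Y. Nagaoka, Phys. Rev. 147, 392 (1966).

[7] M. Kollar, R. Strack and D. Vollhardt, Phys. Rev. B 53, 9225 (1996).

[8] E. Eisenberg and E. H. Lieb, Phys. Rev. Lett. 89, 220403 (2002).

[9] M. Ogata and H. Shiba, Phys. Rev. B 41, 2326 (1990).

[10] M. Sigrist, H. Tsunetsugu, K. Ueda and T. M. Rice, Phys. Rev. B 46, 13838 (1992).

[11] M. Long, C. Castleton and C. A. Hayward, J. Phys.: Condens. Matter 6, 481 (1994).

[12] W. Jiang, arXiv:2609.25037, Theorem 1.1; D. Wei, arXiv:2609.26802, Theorem 7.2.

[13] T. Tao, Probab. Theory Relat. Fields 157, 81 (2013).

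[14] L. van Luijk, A. Stottmeister and H. Wilming, *Critical fermions are universal embezzlers*, Nature Physics (2025).

[15] T. Giamarchi, *Quantum Physics in One Dimension* (Oxford, 2004).

## Appendix A. Study of the untruncated model

Constants $C,c>0$ depend only on the couplings and on $\rho_0$, unless subscripts indicate otherwise. We use one recent result [12]: for hard-core bosons with nonnegative hopping amplitudes on a finite graph, the lowest energy $E_0(N)$ is convex in $N$.

Write $\xi$ for a ladder configuration, and $\xi^b$ for the configuration with the two rungs of a bond $b$ interchanged. Let $\phi>0$ be the polarized ground state, viewed as a function of the occupied rungs. Set $R_b(\xi)=\phi(\xi^b)/\phi(\xi)$ if exactly one end of $b$ is occupied, and $R_b=0$ otherwise. The eigenvalue equation for $\phi$ gives the usual ground-state representation

$$
G:=H_t-E_0=\sum_bh_b,\qquad h_b=t_b(R_b-{\rm hop}_b)\ge0 .\tag{A1}
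$$

Here ${\rm hop}_b$ is the hopping operator of the bond, and $\langle h_b\rangle$ is the sum of $t_b\phi(\xi)\phi(\xi^b)|f(\xi)-f(\xi^b)|^2$ over pairs connected by that hop, with $f=\Psi/\phi$.

The main task is to prove that, for each fixed $r$ and $\eta>0$,

$$
\sum_iQ_{i,i+r}\le C_{r,\eta}G+\eta W,\qquad W\le C_0\Big(G+\sum_iD_{i,i+1}\Big).\tag{A2}
$$

Such bounds are easy inside a block that contains a hole and on which $\phi$ varies moderately. We show that walls rarely lie elsewhere.

### A.1 Empty and full blocks

**Lemma 1.** *There are $\ell_0,c_0>0$ with the following property. Suppose that disjoint blocks, each of length at least $\ell_0$ and of total length $V$, are each certainly empty or certainly full. Then $\langle G\rangle\ge c_0V$.*

*Proof.* Replacing $\Psi$ by its norm over spins at fixed positions cannot raise $\langle G\rangle$. We may therefore work on one leg.

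Let $\lambda=2\sum_rt_r$ and $N_*=\min(N,L-N)$. Hopping of range $r$ is bounded below by $-2t_rN_*$. Nearest-neighbor hopping is a free-fermion problem with lowest energy $-(2L/\pi)\sin(\pi N_*/L)+O(1)$. Hence $-E_0\le(\lambda-3\delta)N_*$ for some $\delta>0$ depending only on $\rho_0$.

By convexity, there is a chemical potential $\mu$ with

$$
G_\mu:=H_t-E_0(N)-\mu(\hat N-N)\ge0\tag{A3}
$$

for all particle numbers. Since $E_0(0)=E_0(L)=0$, we have $E_0/N\le\mu\le-E_0/(L-N)$. Thus $|\mu|\le\lambda-3\delta$.

Replace an empty block of length $\ell$ by the uniform superposition with $n=\lfloor\delta\ell/\lambda\rfloor$ particles. In a full block, use $n$ holes. For large $\ell$ the block energy becomes

$$
-\frac{2n(\ell-n)}{\ell(\ell-1)}\sum_{i<j\text{ in block}}t_{|i-j|}\le-n(\lambda-2\delta).
$$

Hopping out of the block has zero expectation before and after, because its particle number is definite. Each replacement therefore lowers $\langle G_\mu\rangle$ by at least $n\delta$, and (A3) proves the claim. ∎

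### A.2 The cost of locating walls

As a device of proof, we use measurements given by functions $u_s(\xi)\geq0$ with $\sum_su_s^2=1$. They replace $\Psi$ by the mixture of branches $u_s\Psi$. By the IMS localization formula, the hopping energy changes by

$$
\sum_{\xi}\sum_{\text{allowed hops }b}t_b\,\overline{\Psi(\xi)}\Psi(\xi^b)\Big[1-\sum_su_s(\xi)u_s(\xi^b)\Big].\tag{A4}
$$

For $r\ne0$, let $\mathcal M_r=\sum|\Psi(\xi)\Psi(\xi^{i,i+r})|$. The sum runs over pairs $(\xi,i)$ for which the particle at $i$ is an endpoint of a wall and $\xi_{i+r}\ne\xi_i$.

For given $\xi$ there are at most $2W(\xi)$ choices of $i$. In $\xi'=\xi^{i,i+r}$, the displaced particle is within $|r|$ places, in the particle sequence, of a particle on the other leg. For given $\xi'$ there are thus at most $2|r|W(\xi')$ choices. Cauchy–Schwarz gives $\mathcal M_r\le2\sqrt{|r|}\langle W\rangle$.

This has two consequences. First, in an exchange between $i$ and $i+r$, the particle at $i$ is an endpoint of a wall either before or after. Hence

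$$
\pm\sum_iX_{i,i+r}\le4\sqrt r\,W.\tag{A5}
$$

Second, a hop changes the set of walls only if the moving particle is an endpoint before or after, and it changes at most six elements of this set. The bracket in (A4) is bounded by the total variation distance between the outcome distributions. Condition (2) therefore gives the following.

**Lemma 2.** *Suppose that the outcome distribution depends only on the set of walls and changes by at most $p$ in total variation under one hop. Then the measurement raises $\langle G\rangle$ by at most $Cp\langle W\rangle$.*

Let $\Gamma$ be the total length of all walls. Measure the set of walls exactly and apply Lemma 1 to their empty interiors. This gives

$$
\Gamma\le C(G+W).\tag{A6}
$$

Now partition the chain into blocks $I$ with lengths between $\ell\ge\ell_0$ and $2\ell$. Let $v_I$ count the walls contained in $I$, and let $F_I$ indicate that $I$ is full. Select each block independently with probability $pv_I$, where $p=1/(2\ell)$. Then measure $F_I$ on the selected blocks.

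The first step costs at most $Cp\langle W\rangle$. The second costs at most $\sigma_\ell=2\sum_r\min(r,2\ell)t_r=o(\ell)$ per selected block. Lemma 1 yields $c_0\ell p\sum_I\langle v_IF_I\rangle\le\langle G\rangle+(C+\sigma_\ell)p\langle W\rangle$. Thus

$$
\sum_I v_IF_I\le CG+\zeta_\ell W,\qquad \zeta_\ell\to0\ \text{ as }\ell\to\infty.\tag{A7}
$$

### A.3 Amplitude ratios near a wall

Return to the original state and select blocks in the same way, now with a free parameter $p\le1/(2\ell)$. In each selected block, apply an independent uniformly random permutation of the rungs. Primes denote expectations afterwards. A permutation changes the energy by at most $C_\ell$, so

$$
\langle G\rangle'\le\langle G\rangle+C_\ell p\langle W\rangle.\tag{A8}
$$

The operation is a product of channels on the blocks. Each is within $C_\ell p$ of the identity, and its Kraus operators commute with $1[v_I\ge1]$. If $O_I$ acts in $I$, has norm at most $2\ell$ and is supported on $v_I\geq1$, it follows that

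$$
\Big|\sum_I\big(\langle O_I\rangle'-\langle O_I\rangle\big)\Big|\le C_\ell p\langle W\rangle.\tag{A9}
$$

Let $\bar R_I$ be the sum of $R_b$ over nearest-neighbor bonds in $I$, averaged over permutations of the rungs of $I$. It may depend on the entire configuration outside $I$. By (A1), $R_b\le h_b+1$ on these bonds. In a branch with selected set $S$, the expectation of $\sum_{I\in S}\bar R_I$ is therefore at most that of $G+2\ell|S|$.

For diagonal observables the operation is a classical random map $\xi\mapsto\xi'$, with $\xi$ distributed as $|\Psi|^2$. The value $\bar R_I(\xi')$ is unaffected by shuffling $I$ itself. Given $\xi$, the blocks are treated independently. Hence

$$
p\,\mathbb E\sum_Iv_I(\xi)\bar R_I(\xi')=\mathbb E\sum_{I\in S}\bar R_I(\xi')\le\langle G\rangle+C_\ell p\langle W\rangle .
$$

Call $I$ *bad*, with indicator $B_I$, if it is full or $\bar R_I>M$. Shuffling preserves fullness and creates at most $2\ell$ walls inside each selected block. Markov's inequality and (A7) give

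$$
\sum_I\langle v_IB_I\rangle'\le\Big(C+\frac1{pM}\Big)\langle G\rangle+\Big(\zeta_\ell+\frac{C_\ell}M+2\ell p\Big)\langle W\rangle .\tag{A10}
$$

### A.4 Completion of the proof

Consider a block that is not bad. Fix the configuration outside it and the number of particles on each leg inside it. Hops of length one and two connect all the remaining configurations. Indeed, nearest-neighbor hops reach all positions, and two successive spins can be transposed by placing the particles next to a hole and jumping one over the other.

All nearest-neighbor ratios of $\phi$ in this sector are at most $(2\ell)!M$. Thus $h_I=\sum_{b\subset I}h_b$ has the restriction of $\phi$ as its only zero mode, with a gap of at least $c_{\ell,M}$. Every $Q_{ij}$ inside $I$ annihilates this zero mode. If both legs are populated, the zero mode gives $D_I=\sum_{i,i+1\in I}D_{i,i+1}$ an expectation of at least $c_{\ell,M}$. On bad blocks we use $\sum_{i,i+r\in I}D_{i,i+r}\le rv_I$. Altogether,

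$$
\sum_{i,i+r\in I}Q_{i,i+r}\le C_{\ell,M}h_I+rv_IB_I,\qquad v_I\le C_{\ell,M}(h_I+D_I)+v_IB_I .
$$

Sum these bounds in the primed state, and use (A8)–(A10) to return to $\Psi$. Then average over shifted partitions in which each nearest-neighbor bond is cut with probability at most $1/\ell$. The omitted pairs $(i,i+r)$ contribute at most $r^2\langle W\rangle/\ell$. The omitted walls contribute at most $\langle\Gamma\rangle/\ell$, which (A6) controls.

In both inequalities the resulting error coefficient of $\langle W\rangle$ is at most

$$
C_r\big(\ell^{-1}+\zeta_\ell+C_\ell/M+C_{\ell,M}\,p\big).
$$

Choosing $\ell$ large, then $M$ large, then $p$ small proves (A2).

Next use $X=D-2Q$ for ranges $r\le n$ and (A5) for the rest:

$$
\sum_{i<j}\kappa_{|i-j|}X_{ij}\ge\sum_iD_{i,i+1}-2\sum_{r\le n}\kappa_r\sum_iQ_{i,i+r}-4\sum_{r>n}\kappa_r\sqrt r\,W .
$$

For $n$ large and $\eta$ small, (A2) bounds the right-hand side below by $W/(2C_0)-C_1G$. Hence $H-E_0\ge KW/(2C_0)$ for $K\le K_-:=1/C_1$.

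For the upper bound, place the particles at fixed positions in nearest-neighbor singlets. The energy is $-K\lfloor N/2\rfloor$, whereas $E_0\ge-\lambda N$. Thus $K_c\le K_+:=3\lambda$. This step needs only $\lambda<\infty$. Interpolating linearly between $K_-$ and $K_c$ gives (4) with $c=K_-/(2C_0K_+^2)$. ∎

For the statement on domain walls, take $\phi$ with the first $N_\uparrow$ particles on the upper leg and the others on the lower leg. The exchange has zero expectation. At most $2r$ hops of range $r$ per configuration are lost, namely those crossing the wall. The energy is therefore at most $E_0+2\sum_rrt_r$, and (4) bounds $\langle W\rangle$.

## Appendix B. Squeezed space and effective Hamiltonian

Label the particles in cyclic order by $k\in\mathbb Z_N$. Physical states are the states of labeled positions and $N$ spins that are invariant under simultaneous cyclic relabeling. We prove operator bounds on the whole tensor product.

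Let $m_x$ be the label of the first particle at or to the right of rung $x$. Let $Y$ be a Hermitian, number-conserving operator of spinless hard-core bosons $b_y$ on rungs $0,\dots,y_0$ that annihilates the empty configuration. Its translate $Y_x$ acts without changing the order of the labels. Define

$$
Y^{(k)}=\sum_x1[m_x=k]\,Y_x,\qquad \bar Y=\langle Y\rangle_F/\rho ,
$$

where $F$ is the Jordan–Wigner Fermi sea of density $\rho$. Note that $\|Y^{(k)}\|\le(y_0+1)\|Y\|$.

**Lemma 3.** *For each $\delta>0$ there is $C$ such that, eventually along (5) and for all $S\subset\mathbb Z_N$,*

$$
\pm\sum_{k\in S}(Y^{(k)}-\bar Y)\le\delta|S|+CG_c .\tag{B1}
$$

The difficulty is that a label is nonlocal and could be correlated with the surroundings of its particle. The same issue arises for a single eigenvalue gap of a random matrix [13]. We resolve it using entangled modes on opposite sides of a cut in the Fermi sea, a structure that also underlies Ref. [14].

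### B.1 Proof of Lemma 3

If the lemma fails, there is a subsequence of sets $S$ and unit vectors $\chi$ with $\langle G_c\rangle=o(|S|)$, along which $|S|^{-1}\sum_{k\in S}\langle Y^{(k)}\rangle$ stays away from $\bar Y$. We show that this is impossible, passing to further subsequences when needed.

**Step 1: gaps between particles.** For any label set $S'$, measure the positions of particles $k-1$ and $k$ for all $k\in S'$. This costs at most $C|S'|$. Lemma 1 applies after taking the norm over labelings, and its constants are uniform for $\epsilon\le1$. It gives

$$
\sum_x\langle1[m_x\in S']\rangle\le C\big(|S'|+\langle G_c\rangle\big).\tag{B2}
$$

**Step 2: local excitations.** Describe labeled positions by fermions $c_0,\dots,c_{L-1}$ and the value of $m_0$. Extend to all fermion numbers by $m_x=m_0+\sum_{0\le y<x}n_y$. Set $c_{y+L}=(-1)^{N-1}\Sigma c_y$, where $\Sigma$ raises $m_0$ by one. For $|y|<L/2$, the operator $c_{x+y}$ then lowers $m_x$ by one if $y<0$, and preserves it if $y\ge0$.

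Each eigenspace of $\Sigma$ describes a ring with a flux. Phases cannot lower the energy below that of the bosons, so (A3) still holds. Convergence of the convex functions $E_0/L$ gives $\mu\to\mu_0=-2\cos k_F$. Up to a constant, $G_\mu$ is thus the free Hamiltonian with dispersion $e(q)=-2\cos q-\mu_0$, plus a sum $V$ of even local terms, each of norm $o(1)$.

Let $d_x=\sum_{|y|<L/2}\overline{w(y)}c_{x+y}$, where $\hat w$ is smooth and supported strictly outside the Fermi sea. Alternatively, let $d_x=\sum_{|y|<L/2}w(y)c^\dagger_{x+y}$, with $\hat w$ supported strictly inside. We claim that, uniformly over sets $\Lambda$ of rungs,

$$
\sum_{x\in\Lambda}d_x^\dagger d_x\le C_wG_\mu+o(1)|\Lambda|.\tag{B3}
$$

We treat the first case; the second follows by exchanging particles and holes. Extending the sum over $y$ to $\mathbb Z$ changes $d_x$ by $o(1)$ in norm, so we may do so. Choose $e_*>0$ with $e\ge2e_*$ on the support of $\hat w$. Let $\psi$ be a ground state, over all particle numbers, of

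$$
\tilde H=G_\mu-\frac{e_*}{\|\hat w\|_\infty^2}\sum_{x\in\Lambda}d_x^\dagger d_x .
$$

The one-particle matrix of $\tilde H-V$ preserves the span of the momenta in that support and has spectrum in $[e_*,4]$ there. It is also bounded on $\ell^1$, uniformly in $\Lambda$.

Take a Schwartz function $f$ such that $\int f(s)e^{i\omega s}ds$ equals $1$ on $[-4,-e_*]$ and $0$ for $\omega\ge0$. Under the evolution with $\tilde H$, we have $\int f(s)d_x(s)\psi\,ds=0$. Under the evolution with $\tilde H-V$, we have $\int f(s)d_x(s)\,ds=d_x$.

By Duhamel's formula, the two evolved operators differ by at most $\min\{C,o(1)e^{C|s|}\}$. Dominated convergence gives $\|d_x\psi\|=o(1)$. Since $G_\mu\geq0$, the lowest eigenvalue of $\tilde H$ is at least $-o(1)|\Lambda|$. This is (B3).

**Step 3: the state seen from the labels.** Let $\theta(k)$ equal $1$ within distance $\ell$ of $S$ and decrease linearly to $0$ at distance $2\ell$. Perform the measurement that puts each $x$ into $\Lambda$ independently with probability $\sin^2[\frac\pi2\theta(m_x)]$. Call its branches $\chi_\Lambda$.

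A hop changes $m_x$ by one on at most two rungs. The bracket in (A4) is therefore $O(\ell^{-2})$, and it is nonzero only for hops of $O(\ell|S|)$ labels. The energy cost is $O(|S|/\ell)$. By (B2), the mean of $|\Lambda|$ is $O(\ell|S|)$.

Let $\ell\to\infty$ so slowly that the right-hand side of (B3) has mean $o(|S|)$ for every $w$ in a countable dense family of each type. Define

$$
\Omega_j=|S|^{-1/2}\bigoplus_{\Lambda,\ k\in S,\ x}1[m_x=k+j]\,\chi_\Lambda ,
$$

and let $c_y$ act as $c_{x+y}$ in the summand labeled $x$. By (B2), $\|\Omega_j\|\le C$. For $\ell>y_0$ the measurement does not affect $Y^{(k)}$ with $k\in S$. Therefore

$$
\langle\Omega_0,Y\Omega_0\rangle=|S|^{-1}\sum_{k\in S}\langle Y^{(k)}\rangle,\qquad\langle\Omega_0,n_0\Omega_0\rangle=1.\tag{B4}
$$

Write $c(w)=\sum_y\overline{w(y)}c_y$. Let $w_-$ and $w_+$ be the parts of $w$ on $y<0$ and $y\ge0$, and let $P$ project onto the Fermi sea. For finitely supported $w$ and fixed $j$,

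$$
\begin{aligned}
\limsup\|c(w_-)\Omega_{j+1}+c(w_+)\Omega_j\|&\le C\|Pw\|,\\
\limsup\|c^\dagger(w_-)\Omega_{j-1}+c^\dagger(w_+)\Omega_j\|&\le C\|(1-P)w\|.
\end{aligned}\tag{B5}
$$

Indeed, for $w$ in the dense families, these vectors equal $|S|^{-1/2}\bigoplus1[m_x=k+j]d_x\chi_\Lambda$. Only $x\in\Lambda$ contributes once $\ell>|j|+1$, so they tend to zero by (B3). Approximation in $\ell^2$ gives (B5).

**Step 4: independence of the label.** Define unit vectors $v(y)\propto y^{-1/2}e^{ik_Fy-i\pi/4}$, supported on $R\le y<R'$ with $R>y_0$, and $u(y)=\overline{v(-y)}$. At momentum $k_F+q$, the transforms of $u+v$ and $u-v$ are proportional to the real and imaginary parts of $\sum_{R\le y<R'}y^{-1/2}e^{i(qy+\pi/4)}$.

The sum over all $y\ge1$ equals $e^{i\pi/4}\sqrt\pi(-iq)^{-1/2}+O(1)$. Its real part is bounded outside the Fermi sea, $0<q<2\pi-2k_F$. Its imaginary part is bounded inside, $-2k_F<q<0$. On these intervals, the corresponding part of the tail $y\geq R$ is at most $C\min\{\sqrt R,(|q|\sqrt R)^{-1}\}$, which has bounded $L^2$ norm. The same holds for $R'$. After normalization,

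$$
\|(1-P)(u+v)\|+\|P(u-v)\|\le C[\log(R'/R)]^{-1/2}=:\varepsilon' .
$$

Up to errors $O(\varepsilon')$ in the limit, (B5) now says $c(u)\Omega_{j+1}\simeq c(v)\Omega_j$ and $c^\dagger(u)\Omega_{j-1}\simeq-c^\dagger(v)\Omega_j$. The first relation shows that both modes are empty in $\Xi_j=c(v)\Omega_j$. The second, together with $\{c(v),c^\dagger(v)\}=1$, gives

$$
\Omega_j\simeq c^\dagger(v)\Xi_j+c^\dagger(u)\Xi_{j-1}.
$$

For a number-conserving operator $O\ge0$ on rungs $0,\dots,y_0$, it follows that

$$
\langle\Omega_j,O\Omega_j\rangle\simeq\langle\Xi_j,O\Xi_j\rangle+\langle\Xi_{j-1},O\Xi_{j-1}\rangle .
$$

The $\Xi_j$ obey the same two relations for any other pair $(u,v)$ with disjoint support. Iterate with $n$ pairs and let $\varepsilon'\to0$. The bounded sequence $a_j=\lim\langle\Omega_j,O\Omega_j\rangle$ then has the form

$$
a_j=\sum_i\mathcal B_n(i)\,\beta_{j-i},\qquad \mathcal B_n(i)=2^{-n}\binom ni,\qquad\beta_j\ge0 .
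$$

Since $\mathcal B_n(i)\ge c/\sqrt n$ for $|i-n/2|\le\sqrt n$, any $\lceil\sqrt n\rceil$ consecutive $\beta_j$ sum to at most $C\sqrt n$. Also $|\mathcal B_n(i+1)-\mathcal B_n(i)|\le Cn^{-1}e^{-c(i-n/2)^2/n}$. Hence $|a_{j+1}-a_j|\le C/\sqrt n$ for every $n$, and $a_j$ is constant.

**Step 5: identification of the state.** Put $\Phi=J^{-1/2}\sum_{j=1}^J\Omega_j$. Different values of $m_x-k$ give orthogonal vectors, so (B5) implies

$$
\limsup\|c(w)\Phi\|\le C\|Pw\|+CJ^{-1/2}\|w\|,
$$

and likewise for $c^\dagger(w)$ with $1-P$. Take the limit of $\langle\Phi,\cdot\,\Phi\rangle$ along the sequence, and then let $J\to\infty$. The resulting positive functional has neither particles outside the Fermi sea nor holes inside it. By uniqueness of the Fock vacuum, it is a multiple of $\langle\cdot\rangle_F$.

By Step 4 and linearity, this functional agrees with $\lim\langle\Omega_0,\cdot\,\Omega_0\rangle$ on $Y$ and $n_0$. Equation (B4) fixes the multiple as $1/\rho$ and gives $|S|^{-1}\sum_{k\in S}\langle Y^{(k)}\rangle\to\bar Y$. This is the required contradiction. ∎

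### B.2 Proof of Theorem 2

Let $Z_k$ be the translates of a fixed Hermitian operator on finitely many successive spins. Split the labels into a bounded number of classes within which the supports are disjoint. In each class, diagonalize the $Z_k$ simultaneously. Apply (B1) to the set of labels carrying each nonzero eigenvalue. This gives

$$
\pm\sum_k(Y^{(k)}-\bar Y)Z_k\le\delta\sum_k|Z_k|+CG_c .\tag{B6}
$$

Write $Q_k,D_k,X_k$ for the operators on spins $k,k+1$, so that $W=\sum_kD_k$. Take $A=n_0n_1$ and $T=b_0^\dagger n_1b_2+{\rm h.c.}$ A jump over an occupied rung transposes two spins, and this transposition is $1-2Q_k$. Therefore, exactly,

$$
H-E_0=G_c+\epsilon\sum_k\big(2T^{(k)}Q_k+gA^{(k)}X_k\big)+g\epsilon^2\sum_iX_{i,i+2}.
$$

The last term lies between $\pm2g\epsilon^2W$. With $s_r=\sin(k_Fr)/(\pi r)$, Wick's theorem gives

$$
\rho\bar A=\rho^2-s_1^2,\qquad\rho\bar T=2(s_1^2-\rho s_2).
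$$

The second coefficient is familiar from first-order theory [10]. Thus $g_c=2\bar T/\bar A$, and

$$
\sum_k(2\bar TQ_k+g\bar AX_k)=H_s=\bar A\sum_k\big[(g_c-g)Q_k+g(D_k-Q_k)\big].\tag{B7}
$$

Since $Q_k\le D_k=|X_k|$ and $\epsilon\to0$, Eq. (B6) proves (a).

For $0<g<g_c$, Eq. (B7) gives $H_s\ge\bar A\min(g,g_c-g)W$. Part (a) then yields $H\ge E_0$, so $\liminf K_c/\epsilon\ge g_c$.

For $g>g_c$, take a ground state of $H_s$ with definite momentum and energy $E_s$. Multiply it by the position wave function $\phi\,e^{i\vartheta m_0}$, with $\vartheta$ chosen to make the product invariant under relabeling. Only hops across the origin acquire a phase, so $\langle G_c\rangle=O(1)=o(\epsilon N)$. By (a), every ground state of $H$ therefore has energy $E_0+\epsilon E_s+o(\epsilon N)$, with $\langle G_c\rangle=o(\epsilon N)$ and $\langle H_s\rangle=E_s+o(N)$.

Let $p_s$ and $p_t$ be the averages of $Q_k$ and $D_k-Q_k$ in such a state. Comparison with any spin state having averages $p_s^0,p_t^0$ gives

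$$
p_s-\frac g{g-g_c}\,p_t\ \ge\ p^0_s-\frac g{g-g_c}\,p^0_t-o(1).\tag{B8}
$$

The Néel state along $x$ has $(p_s^0,p_t^0)=(\frac12,0)$, up to $O(1/N)$. Hence $E_s\le-\frac12\bar A(g-g_c)N+O(1)$, so the ground-state energy lies below $E_0$. This completes (b).

The same comparison gives $p_s-p_t\ge\frac12-o(1)$. Now $\langle W\rangle/N=p_s+p_t$, and (B6) gives $N^{-1}\sum_i\langle X_{i,i+1}\rangle=\bar A(p_t-p_s)+o(1)$. This proves (c). ∎

## Appendix C. Signatures of the DBL

**Proof of the corollary.** A hop over $m$ particles cyclically permutes $m+1$ spins. Apply (B6) to the Hermitian and anti-Hermitian parts of the two factors. This gives

$$
\gamma_r=\sum_{m=0}^{r-1}\Pi(r,m)\,\omega_{m+1}+o(1).
$$

Here $\Pi(r,m)$ is the Fermi-sea expectation of $b_r^\dagger b_0$ restricted to $m$ intermediate particles. The number $\omega_n$ is the real part of the mean cyclic permutation of $n$ successive spins.

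For $m<r-1$, both configurations involved contain two nearby holes, so $\Pi(r,m)=O((1-\rho)^2)$. The Jordan–Wigner identity $\sum_m(-1)^m\Pi(r,m)=s_r$ then yields

$$
\gamma_r=(1-\rho)\,\omega_r+O((1-\rho)^2)+o(1).
$$

We have $\omega_1=1$ and $\omega_2=1-2p_s$. For three spins 1/2, the two cyclic permutations sum to $P_{12}+P_{23}+P_{13}-1$, where $P_{ab}$ are transpositions. Hence $\omega_3\le\omega_2$.

In (B8), use the ground state of the antiferromagnetic XX chain, for which

$$
p_s^0=\tfrac14+\pi^{-2}+\pi^{-1}>0.669,\qquad p_t^0=\tfrac14+\pi^{-2}-\pi^{-1}<0.034 .
$$

For $g\ge2g_c$ this gives $p_s>0.6$ eventually, so $\omega_3\le\omega_2<-0.2$. Consequently,

$$
n_4''(0)=-\tfrac12(3\gamma_1+8\gamma_2+9\gamma_3)\ge0.2\,(1-\rho)-C(1-\rho)^2-o(1).
$$

This is positive for $\rho$ close to one. ∎

The remaining two calculations are not rigorous, and no proof above depends on them.

**Estimate (10).** To first order, a magnon with momentum $\pi$ in squeezed space has energy

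$$
4t_2\bar T-2K\big[\bar A+\kappa_2\langle n_0(1-2n_1)n_2\rangle_F/\rho\big].
$$

At $\rho=1/2$, we have $\rho\bar T=\langle n_0(1-2n_1)n_2\rangle_F=2/\pi^2$ and $\rho\bar A=\frac14-\pi^{-2}$. The energy vanishes at the value in Eq. (10).

**Long-distance correlations.** For $g>g_c$, the chain $H_s$ is an unpolarized Luttinger liquid with the parameter $\mathcal K$ given below Eq. (11) [15]. The charge sector has Luttinger parameter one. We use conjugate fields $(\phi_c,\theta_c)$ and $(\phi_s,\theta_s)$. In a sector with parameter $\mathcal K$, correlations of $e^{ia\phi+ib\theta}$ decay with exponent $a^2\mathcal K/2+b^2/(2\mathcal K)$.

The Marshall sign of $H_s$ flips whenever two particles on opposite legs pass each other. Removing this sign attaches to each boson a parity string of the other leg. The slowest components are then

$$
a_\uparrow\sim e^{i(\theta_c+\theta_s/2)}\cos\big(\pi n_fx+\tfrac12\phi_c-\phi_s\big),\qquad
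a_\uparrow a_\downarrow\sim\pm e^{2i\theta_c}\cos(2\pi n_fx+\phi_c).
$$

The sign of the pair operator records which of the two particles is on the left. Adding the charge and spin exponents gives Eq. (11).
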